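\documentclass[a4paper,11pt]{article}
\usepackage[scale=0.75,a4paper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}_d}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\tp}{\widetilde{\mathbb{P}}}
\newcommand{\te}{\widetilde{\mathbb{E}}}
\newcommand{\lpc}{\lambda_{p^\complement}}

\title{A short proof of the percolation bounds\\ for the contact process on the regular tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_1$ be the survival threshold of the contact process on the $d$-regular tree, $d\ge3$, and let $\lambda_p$ be the threshold for percolation of the infected vertices under the upper invariant measure. Fernley and Jacob proved that $\lambda_1<\lambda_p\le 1/(d-2)$, and that $\lambda_p\le 1/(d-2+\frac1{91})$ when $d\ge7$. We give a short proof of this theorem. The lower bound comes from an exponential rate which is at most a fixed fraction of itself, and so is zero. The refined upper bound comes from one application of Jensen's inequality, which gives $\lambda_p\le 1/(d-2+\frac1{67})$ for all $d\geq4$. We also recover their bounds for the healthy vertices, and hence their ordering of four phase transitions when $d\ge7$.
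\end{abstract}

\section{Introduction}

An epidemic can persist in a population without the infected individuals forming large connected groups. For the contact process on a random regular graph, long persistence begins exactly at the survival threshold of the regular tree \cite{LalleySu,MourratValesin}, so the stationary infection on the tree is a natural setting in which to compare persistence with connectivity.

Fix $d\ge3$ and let $\T$ be the $d$-regular tree with root $\circ$. We construct the contact process with infection rate $\lambda$ from its graphical representation. Vertices carry \emph{recovery marks} at rate $1$ and directed edges carry \emph{arrows} at rate $\lambda$, all according to independent Poisson processes. We call both kinds of points \emph{marks}. An infection path runs forward in time, may jump along arrows, and meets no recovery mark. The set $\xi^A_t$ consists of the vertices reached at time $t$ by infection paths from $A\times\{0\}$. We call $(\xi_t^{\{x\}})_{t\ge0}$ the \emph{infection from $x$}, and write $x\rightsquigarrow y$ if it ever contains $y$.

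By self-duality, the random set
\[
X_\lambda=\{x:\ \xi_t^{\{x\}}\neq\varnothing\text{ for all }t\ge0\}
\]
has the upper invariant law $\nu_\lambda$. Its density $\rho(\lambda)=\p(\circ\in X_\lambda)$ is the survival probability, and $\lambda_1=\sup\{\lambda:\rho(\lambda)=0\}$. The threshold $\lambda_2$ is defined in the same way from the probability that the infection from $\circ$ occupies $\circ$ at arbitrarily late times. Pemantle \cite{Pemantle} and Liggett \cite{Liggett96} showed that $0<\lambda_1<\lambda_2<\infty$.

A set of vertices \emph{percolates} if it has an infinite connected component. The two thresholds studied here are
\[
\lambda_p=\sup\{\lambda:\p(X_\lambda\text{ percolates})=0\},\qquad
\lpc=\inf\{\lambda:\p(X_\lambda^\complement\text{ percolates})=0\}.
\]
The first probability is non-decreasing in $\lambda$ and the second is non-increasing.

Liggett and Steif \cite{LiggettSteif} began the study of $\lambda_p$ and asked whether $\lambda_1<\lambda_p$ on the Euclidean lattices. R\'ath and Valesin \cite{RathValesin} treated a spread-out version of that question. On $\T$ the strict inequality was proved by Fernley and Jacob \cite{FJ}, together with explicit bounds on both thresholds. Our purpose is to give simpler proofs of their results. We follow their overall strategy and replace its two difficult estimates.

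\section{Results}

The following contains the main theorem of \cite[Theorem 2.1]{FJ}, where the improvement on $1/(d-2)$ has the constant $1/91$ and requires $d\ge7$.

\begin{theorem}\label{thm:infected}
On $\T$ with $d\ge3$:
\begin{enumerate}[label=(\alph*)]
\item $\lambda_1<\lambda_p$;
\item $\displaystyle\lambda_p\le\frac1{d-2+\varepsilon_d}$, where $\varepsilon_3=\frac1{92}$ and $\varepsilon_d=\frac1{67}$ for $d\ge4$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof of (a) gives more. The probability that a path of $n$ vertices lies in $X_\lambda$ decays exponentially in $n$, at a rate which tends to infinity as $\lambda\downarrow\lambda_1$. See Corollary~\ref{cor:paths}.
\end{remark}

The bounds of \cite{FJ} for the healthy vertices already have short proofs. We include them so that the full ordering of the thresholds is proved here.

\begin{theorem}\label{thm:healthy}
On $\T$ with $d\ge3$:
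\begin{enumerate}[label=(\alph*)]
\item $\lambda_1<\lpc$;
\item $1-\frac2d\le\lpc$;
\item $\lpc\le1+\frac1{d-2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bounds $\frac1{2\sqrt{d-1}}\le\lambda_2\le\frac1{\sqrt{d-1}-1}$ are in \cite[Part I, Section 4]{Liggett99}. For $d\ge7$ the left side exceeds $\frac1{d-2}$ and the right side is less than $1-\frac2d$. The two theorems therefore give
\[
0<\lambda_1<\lambda_p<\lambda_2<\lpc<+\infty\qquad\text{for }d\ge7.\qedhere
\]
\end{remark}

\section{Methods of proofs}

Beyond the standard construction of the process, the proofs of the two theorems quote two classical facts. Both are also used in \cite{FJ}. At $\lambda=\lambda_1$,
\begin{align}
\rho(\lambda_1)&=0,\label{eq:extinction}\\
\p(x\rightsquigarrow y)&\le(d-1)^{-\operatorname{dist}(x,y)}\quad\text{for all }x,y.\label{eq:hitting}
\end{align}
The first is from \cite{Pemantle,MSZ}. The second is \cite[Part I, (4.49)]{Liggett99} combined with the value of the decay rate at the critical point, $\beta(\lambda_1)=1/(d-1)$ in our notation, which is established in the same section of that book.

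We also need two elementary estimates over a finite time $T$. To reach a given vertex at distance $m$, the infection needs arrows at increasing times along the $m$ edges leading to it. The expected number of such sequences in $[0,T]$ is $(\lambda T)^m/m!$. Hence
\begin{equation}\label{eq:speed}
\e\,\#\{\text{vertices at distance $m$ reached from $x$ by time }T\}\le\frac{(\lambda dT)^m}{m!}.
\end{equation}
Now raise the rate from $\lambda_1$ to $\lambda$ by adding independent arrows. The infection from $x$ is unchanged on $[0,T]$ unless a new arrow in $[0,T]$ leaves a vertex that it had reached. Summing \eqref{eq:speed} over $m$ gives
\begin{equation}\label{eq:continuity}
\p(\text{the infection from $x$ changes on }[0,T])\le(\lambda-\lambda_1)\,dT\,e^{\lambda_1dT}.
\end{equation}

The last tool is H\"aggstr\"om's mass transport argument \cite{Haggstrom}, in its simplest form.

\begin{lemma}\label{lem:mtp}
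Let $Y$ be a random subset of $\T$ with automorphism-invariant law, and let $D$ be the number of neighbours of $\circ$ in $Y$. If $Y$ almost surely does not percolate, then
\[
\e(D;\,\circ\in Y)\le2\,\p(\circ\in Y)-2\,\p(\circ\in Y,\ D=0).
\]
\end{lemma}

\begin{proof}
Let every vertex of $Y$ share its degree in $Y$ equally among the vertices of its component. The expected amount passed from $x$ to $y$ depends only on $\operatorname{dist}(x,y)$, so $\circ$ sends and receives the same amount in expectation. A component of size $n$ has total degree $2n-2$. Each of its vertices thus receives $2-2/n$, which is at most $2$ and vanishes when $n=1$.
\end{proof}

The arguments, and their relation to \cite{FJ}, are as follows.

\begin{itemize}
\item Theorem~\ref{thm:healthy} is proved in Section~\ref{sec:healthy} by the arguments of \cite{FJ}. The only change is that we apply their birth--death comparison to a whole set at once.

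\item Theorem~\ref{thm:infected}(b) is proved in Section~\ref{sec:upper}. The formula for the mean degree, and the reduction to a lower bound on the density of isolated vertices, are due to \cite{FJ}. There that density is estimated through several comparisons with branching processes and a numerical appendix. We observe instead that while the root remains infected, the branches around it evolve independently, so that Jensen's inequality bounds the density in terms of the mean degree. This independence is an elementary relative of the Markov field properties studied in \cite{LRW}.

\item Theorem~\ref{thm:infected}(a) is proved in Section~\ref{sec:lower}. The division of a path into independent blocks is from \cite{FJ}. There the probability for a block of length $k$ is pushed just below $(d-1)^{-k}$, using the BK inequality and an analysis of the first jump times under a conditioning. We show directly that the exponential rate $\gamma$ of the block probabilities satisfies $\gamma^8\le\gamma^8/(d-1)$, and so $\gamma=0$.
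\end{itemize}

\section{Bounds on $\lpc$}\label{sec:healthy}

\begin{proof}[Proof of Theorem~\ref{thm:healthy}]
(a) Two given neighbours both lie in $X_\lambda^\complement$ with probability at least $1-2\rho(\lambda)$. If $X_\lambda^\complement$ does not percolate, Lemma~\ref{lem:mtp} therefore gives $d(1-2\rho(\lambda))\le2$. But $\rho(\lambda)\le\p(\xi_T^{\{\circ\}}\ne\varnothing)$ for every $T$, so \eqref{eq:extinction} and \eqref{eq:continuity} show that $\rho(\lambda)\to0$ as $\lambda\downarrow\lambda_1$. Since $d\ge3$, the inequality fails for some $\lambda>\lambda_1$.

(b) A vertex whose first recovery mark precedes its first outgoing arrow is not in $X_\lambda$. These events are independent and have probability $1/(1+\lambda d)$. When $\lambda<1-2/d$, this exceeds the Bernoulli percolation threshold $1/(d-1)$.

(c) Let $\lambda(d-2)>d-1$. A set of $n$ vertices spans fewer than $n$ edges, so at least $(d-2)n$ edges leave it. Each jump of $|\xi_t^A|$ is therefore upward with odds at least $\lambda(d-2)$ to $1$. By gambler's ruin, for finite $A$,
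\[
\p(A\subset X_\lambda^\complement)=\p(\xi^A\text{ dies out})\le\big(\lambda(d-2)\big)^{-|A|}.
\]
There are $d(d-1)^{n-2}$ paths of $n\ge2$ vertices starting at $\circ$. The expected number contained in $X_\lambda^\complement$ tends to $0$, so $X_\lambda^\complement$ does not percolate.
\end{proof}

\section{Upper bounds on $\lambda_p$}\label{sec:upper}

In this section $\lambda>\lambda_1$, and we realise $\nu_\lambda$ forwards in time. Extend the graphical representation to all real times, and let $\eta_t$ be the set of $x$ such that $(x,t)$ is reached by infection paths from arbitrarily early times. Then $(\eta_t)$ is a stationary contact process with marginal $\nu_\lambda$, and $\eta_t$ is determined by the marks up to time $t$. Let $D$ be the number of neighbours of $\circ$ in $\eta_0$. Write $\tp$ and $\te$ for probability and expectation given $\circ\in\eta_0$.

\subsection{The mean degree}

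In equilibrium the root recovers as often as it becomes infected, so
\[
\rho(\lambda)=\lambda\sum_{v\sim\circ}\p(v\in\eta_0,\ \circ\notin\eta_0)
=\lambda\,\rho(\lambda)\,\big(d-\te D\big).
\]
Thus $\te D=d-1/\lambda$. Lemma~\ref{lem:mtp} now gives
\begin{equation}\label{eq:criterion}
d-\frac1\lambda=\te D\le2-2\,\tp(D=0)\qquad\text{for }\lambda_1<\lambda<\lambda_p.
\end{equation}
In particular $\te D\le2$ and $\lambda\le1/(d-2)$ throughout this range.

\subsection{Isolated vertices}

For $r\ge2$ define the increasing function
\[
K(r)=\sum_{j\ge1}\frac1j\cdot\frac{r}{r+j-1}.
\]
For integer $r$ the sum telescopes to $\frac r{r-1}\big(1+\frac12+\dots+\frac1{r-1}\big)$, so $K(4)=\frac{22}9$ and $K(5)=\frac{125}{48}$.

\begin{proposition}\label{prop:isolated}
For every $\lambda>\lambda_1$ we have $\tp(D=0)\ge\exp\big(-K(2+\lambda d)\,\te D\big)$.
\end{proposition}

\begin{proof}
Let $R$ be the last recovery mark at $\circ$ before time $0$, and let $\sigma=0\wedge\inf\{t>R:\circ\in\eta_t\}$. Almost surely $\{\circ\in\eta_0\}=\{\sigma<0\}$, and on this event $\circ$ is infected throughout $[\sigma,0]$. Let $\mathcal G$ be generated by $\sigma$ and all the marks, except for the recovery marks at neighbours of $\circ$ after time $\sigma$. If the recovery marks at $\circ$ are revealed in advance, then $\sigma$ is a stopping time for the other Poisson processes. So, given $\mathcal G$, the excluded marks form $d$ independent Poisson processes of rate $1$ on $(\sigma,\infty)$.

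On $\{\sigma<0\}$ the root is a constant source of infection during $[\sigma,0]$. Given $\mathcal G$, the state of a neighbour $v$ at time $0$ thus depends only on the excluded marks at $v$ itself. Writing $p_v=\p(v\in\eta_0\mid\mathcal G)$, we get by conditional independence and Jensen's inequality
\begin{equation}\label{eq:jensen}
\tp(D=0)=\te\prod_{v\sim\circ}(1-p_v)\ge\exp\Big(-\sum_{v\sim\circ}\ \sum_{j\ge1}\frac{\te(p_v^{\,j})}{j}\Big).
\end{equation}

Let $-S_v$ be the later of $\sigma$ and the last arrow into $v$ before time $0$. Then $S_v$ is $\mathcal G$-measurable. A recovery mark at $v$ in $(-S_v,0]$ leaves $v$ healthy at time $0$, so $p_v\le e^{-S_v}$.

Up to a null set, the event $\{\circ,v\in\eta_0,\ S_v>s\}$ says that $\circ,v\in\eta_{-s}$ and that $(-s,0]$ contains no recovery mark at $\circ$ or $v$ and no arrow into $v$. By stationarity its probability is $\p(\circ,v\in\eta_0)\,e^{-rs}$, where $r=2+\lambda d$. Hence, given $\circ,v\in\eta_0$, the variable $S_v$ is exponential with rate $r$, and
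\[
\te(p_v^{\,j})\le\te\big(p_v\,e^{-(j-1)S_v}\big)
=\te\big(e^{-(j-1)S_v};\,v\in\eta_0\big)
=\frac r{r+j-1}\,\tp(v\in\eta_0).
\]
Substituting this in \eqref{eq:jensen} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infected}(b)]
The interval $(\lambda_1,\lambda_p)$ is nonempty by part (a), whose proof below does not use this section. For $\lambda$ in this interval we have $\te D\le2$ and $\lambda d\le d/(d-2)$. So $2+\lambda d$ is at most $5$ when $d=3$ and at most $4$ when $d\ge4$. By \eqref{eq:criterion} and Proposition~\ref{prop:isolated},
\[
\frac1\lambda-(d-2)\ \ge\ 2\,\tp(D=0)\ \ge\
\begin{cases}
2e^{-125/24}>\frac1{92}&\text{if }d=3,\\[2pt]
2e^{-44/9}>\frac1{67}&\text{if }d\ge4.
\end{cases}
\]
Now let $\lambda\uparrow\lambda_p$.
\end{proof}

\section{Lower bound on $\lambda_p$}\label{sec:lower}

Fix a line $(e_i)_{i\in\mathbb Z}$ in $\T$. A \emph{block} is a finite set $I$ of consecutive vertices of the line, and $S(I)$ is the set of vertices of $\T$ whose nearest point on the line lies in $I$. For $T<\infty$ let
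\[
E_T(I)=\{\text{for each }x\in I,\text{ the infection from $x$ is alive at time $T$ or has left $S(I)$ by then}\}.
\]
This event decreases in $T$ and contains $\{I\subset X_\lambda\}$. Write $q_\lambda(k,T)$ for its probability when $|I|=k$.

The event $E_T(I)$ is determined by the recovery marks at, and the arrows out of, the vertices of $S(I)$ up to time $T$. Disjoint blocks therefore give independent events. Also $E_T(I)\subset E_T(J)$ whenever $J\subset I$. It follows that
\begin{equation}\label{eq:blocks}
q_\lambda(nk,T)\le q_\lambda(k,T)^n.
\end{equation}

\begin{proposition}\label{prop:rate}
We have $\displaystyle\gamma:=\inf_{k\ge1,\ T<\infty}q_{\lambda_1}(k,T)^{1/k}=0$.
\end{proposition}

The idea is that the behaviour of a long block up to a fixed time $T$ already accounts for nearly all of the rate $\gamma$. After that time, the infection from the middle of the block still has to travel to one of its ends, at a further exponential cost which does not depend on $T$.

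\begin{proof}
Take $\lambda=\lambda_1$ and fix $k$ and $T$. For a multiple $m$ of $k$, let $I=\{e_1,\dots,e_{8m}\}$, $x=e_{4m}$ and
\[
H=\{x\rightsquigarrow e_0\}\cup\{x\rightsquigarrow e_{8m+1}\}.
\]
By the definition of $\gamma$, each of the decreasing events $E_t(I)$, $t<\infty$, has probability at least $\gamma^{8m}$, and hence so does their intersection. By \eqref{eq:extinction} the infection from $x$ dies out almost surely, so on that intersection it must leave $S(I)$. Therefore
\[
\gamma^{8m}\le\p\big(E_T(I)\cap H\big).
\]

By \eqref{eq:speed}, the infection from $x$ reaches distance $m$ by time $T$ with probability at most $(\lambda_1dT)^m/m!$. Suppose that it does not. Then it has not yet hit $e_0$ or $e_{8m+1}$, and at time $T$ it occupies at most $d^m\le(d-1)^{2m}$ vertices, each at distance at least $3m$ from both. By \eqref{eq:hitting} and a union bound, the conditional probability of $H$ given the marks up to time $T$ is then at most $2(d-1)^{-m}$. Since $E_T(I)$ is determined by those marks, \eqref{eq:blocks} gives
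\[
\gamma^{8m}\le\frac{(\lambda_1dT)^m}{m!}+2(d-1)^{-m}\,q_{\lambda_1}(k,T)^{8m/k}.
\]
Take $m$th roots and let $m\to\infty$ to obtain $\gamma^8\le q_{\lambda_1}(k,T)^{8/k}/(d-1)$. Taking the infimum over $k$ and $T$ gives $\gamma^8\le\gamma^8/(d-1)$. As $\gamma\le1$ and $d\ge3$, this forces $\gamma=0$.
\end{proof}

\begin{remark}
The exact base in \eqref{eq:hitting} plays no role. Any bound $C\theta^{\operatorname{dist}(x,y)}$ with $\theta<1$ would serve, using blocks of length $2Lm$ where $d\,\theta^{L-1}<1$.
\end{remark}

\begin{corollary}\label{cor:paths}
For every $\delta\in(0,1)$ there are $\lambda>\lambda_1$ and $C<\infty$ such that
\[
\p(e_1,\dots,e_n\in X_\lambda)\le C\delta^n\qquad\text{for all }n\ge1.
\]
In particular $\lambda_1<\lambda_p$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:rate}, choose $k$ and $T$ with $q_{\lambda_1}(k,T)<\delta^k$. The event $E_T(I)$ concerns $k$ infections over the time interval $[0,T]$, so by \eqref{eq:continuity} we still have $q_\lambda(k,T)<\delta^k$ for some $\lambda>\lambda_1$. Then \eqref{eq:blocks} gives
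\[
\p(e_1,\dots,e_n\in X_\lambda)\le q_\lambda(k,T)^{\lfloor n/k\rfloor}\le\delta^{n-k}.
\]
For $\delta=1/d$, the expected number of paths of $n\ge2$ vertices that start at $\circ$ and lie in $X_\lambda$ is at most $d(d-1)^{n-2}d^{k-n}$, which tends to $0$. So $X_\lambda$ almost surely does not percolate, and $\lambda_p\ge\lambda>\lambda_1$.
\end{proof}

This proves Theorem~\ref{thm:infected}(a).

\end{document}
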